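\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}_\nu}
\newcommand{\Ab}{\overline{A}}

\begin{document}

\begin{center}
{\Large Positive dependence of $t$-tests, with exact error control and power\\[3pt]
comparisons for trials with multiple continuous endpoints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\noindent Trials with $K$ continuous endpoints are usually analyzed with one $t$-test per endpoint, each with its own variance estimate. The standard results that justify the Simes, Hochberg, Hommel and Benjamini--Hochberg procedures under positive correlation assume instead that the variances are known or share a single estimate. The same is true of the rule that correlation increases the power for co-primary endpoints. We establish these results for the ordinary one-sided $t$-tests in finite samples. For normal data with $\nu$ residual degrees of freedom, we show that the $t$-statistics truncated at $\pm\tau$ are positively regression dependent under every nonnegative correlation matrix if and only if $\tau\le\tau_\nu$, where $\tau_\nu$ is explicit and $\nu-2<\tau_\nu^2<\nu$. Consequently, all four procedures control their error rates at level $\alpha$, without modification, whenever $\nu\ge2\log_2(K/\alpha)$. For every $\nu$ and $K$, the inflation factor is at most $1+0.4\log K/\sqrt{\nu+1}$. We also show that the exact power of the intersection-union test with critical value $c>0$ is always nondecreasing in every correlation if and only if $c^2\le\nu$. For cluster randomized trials with equal cluster sizes, these results give explicit rules for the number of clusters.

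\section{Introduction}

A trial with several primary endpoints can make two kinds of claims. It can claim benefit on all endpoints, using the intersection-union test, or on some of them, using a multiplicity adjustment. Both rely on properties of positively correlated test statistics. For the first, \citet{Yang} developed power formulas for cluster randomized trials (CRTs) and showed that their approximate power increases with the between-endpoint intraclass correlation coefficients (ICCs). For the second, the procedures of \citet{Simes}, \citet{Hochberg}, \citet{Hommel} and \citet{BH} are commonly justified by the positive correlation of the endpoints. In practice, the statistic for each endpoint is divided by its own estimated standard error. The $K$ denominators are distinct and dependent, so the statistics are neither multivariate normal nor multivariate $t$. This is a particular concern in CRTs, where the degrees of freedom are determined by the number of clusters. Indeed, \citet{Yang} called for guidance on how many clusters are needed to support $K$ endpoints.

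The standard finite-sample theory does not cover this setting. \citet{Sarkar98} proved the Simes inequality under multivariate total positivity. \citet{BY} proved that the Benjamini--Hochberg (BH) procedure controls the false discovery rate (FDR) under positive regression dependence on a subset (PRDS), and verified this condition for one-sided normal statistics with nonnegative correlations. Extensions to Student statistics use one common denominator \citep{BY,Block}, as does the treatment of multivariate $t$-statistics in \citet{FL}. The recent results on arbitrary correlation by \citet{Dobriban}, \citet{Lei}, \citet{Zhang} and \citet{Wei} mainly concern known variances. Separate denominators do make a difference: \citet[Proposition~S4.5]{Wei} gives three positively correlated two-sided $t$-tests with one degree of freedom for which the Simes test exceeds its level. Regarding power, the inequality of \citet{Slepian} applies to known variances, \citet{Sidak} studied symmetric rectangles with separate denominators, and \citet{Sozu} evaluated the power for co-primary endpoints with unknown covariance numerically. To our knowledge, there is no published finite-sample guarantee for the four unmodified procedures, or for the monotonicity of power, that covers separately studentized statistics under all nonnegative correlation matrices.

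In this article, we determine exactly how much positive dependence survives studentization. The vector of $t$-statistics need not be PRDS, however large the sample. It becomes PRDS once it is truncated at a level close to $\sqrt{\nu}$, and we identify the largest such level (Theorem~\ref{thm:prds}). A procedure whose critical values lie below this level is unaffected by the truncation. This yields exact error control with a sample size that is only logarithmic in the number of endpoints, and the same argument bounds the error rate at every sample size (Theorem~\ref{thm:fdr}). Finally, we prove a Slepian inequality for these statistics, again with a sharp threshold (Theorem~\ref{thm:power}). We present the results for CRTs, but they apply to any multivariate normal linear model, including individually randomized trials and large-scale screening studies.

\section{Multivariate Linear Mixed Model}\label{s:model}

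Suppose $n$ clusters of common size $m$ are randomized. The vector $y_{ij}\in\RR^K$ of endpoints for subject $j$ in cluster $i$ follows the multivariate linear mixed model
\begin{equation}\label{eq:model}
y_{ij}=\Gamma^Tx_i+\phi_i+e_{ij},\qquad \phi_i\sim\mathcal N(0,\Sigma_\phi),\quad e_{ij}\sim\mathcal N(0,\Sigma_e),
\end{equation}
with all random terms independent. The vector $x_i\in\RR^q$ contains an intercept, the treatment indicator and any cluster-level covariates. The design matrix $X$ with rows $x_i^T$ has rank $q$, and $\nu=n-q\ge1$. Without covariates, $\nu=n-2$ and \eqref{eq:model} is the model of \citet{Yang}. An individually randomized trial corresponds to $m=1$. We write $(\beta_1,\ldots,\beta_K)$ for the row of $\Gamma$ that contains the treatment effects.

The cluster means are independent with covariance matrix $\Sigma=\Sigma_\phi+\Sigma_e/m$. Let $\rho_0^k$ be the endpoint-specific ICC, $\rho_1^{kl}$ the inter-subject between-endpoint ICC, $\rho_2^{kl}$ the intra-subject ICC, and $\sigma_{yk}^2$ the marginal variance of endpoint $k$. Then $\Sigma_{kk}=\sigma^2_{yk}\{1+(m-1)\rho_0^k\}/m$, and the correlation matrix $R=(r_{kl})$ of $\Sigma$ has entries
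\begin{equation}\label{eq:R}
r_{kl}=\frac{\rho_2^{kl}+(m-1)\rho_1^{kl}}{\sqrt{\{1+(m-1)\rho_0^k\}\{1+(m-1)\rho_0^l\}}},\qquad k\ne l .
\end{equation}
In particular, $r_{kl}\ge0$ whenever the between-endpoint ICCs are nonnegative. All variance components are unknown. We allow $K>n$, and we allow $R$ to be singular.

For each $k$, we test $H_k:\beta_k\le0$ with the usual $t$-statistic $T_k$ from the least squares regression of the cluster means of endpoint $k$ on $X$. Let $f_\nu$ and $\Fb$ be the density and survival function of Student's distribution, and let $t_u=\Fb^{-1}(u)$. The $p$-values are $p_k=\Fb(T_k)$, with ordered values $p_{(1)}\le\cdots\le p_{(K)}$.

\section{Finite-Sample Inference with Multiple Continuous Endpoints}

\subsection{Joint distribution of the $K$ test statistics}

Let $\delta_k=\beta_k/\mathrm{sd}(\widehat\beta_k)$, and let $e_0=(1,0,\ldots,0)\in\RR^{\nu+1}$. An orthogonal transformation of the cluster means (Appendix~A) gives
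\begin{equation}\label{eq:canon}
T_k=\frac{\sqrt\nu\,Z_k}{|W_k|},\qquad Y_k=(Z_k,W_k)=\delta_ke_0+G_k\in\RR\times\RR^\nu,\qquad \mathrm{cov}(G_k,G_l)=r_{kl}I_{\nu+1},
\end{equation}
where $G_1,\ldots,G_K$ are jointly normal with mean zero and $|\cdot|$ is the Euclidean norm. The three theorems below use only \eqref{eq:canon}.

A set $B\subset\RR^K$ is \emph{increasing} if $x\in B$ and $x'\ge x$ coordinatewise imply $x'\in B$. A random vector $S$ is \emph{positively regression dependent on coordinate $k$} if, for every increasing Borel set $B$, some version of $\PP(S\in B\mid S_k=x)$ is nondecreasing in $x$. The PRDS condition requires this for the null coordinates. For $\tau>0$, write $[x]_\tau=\max\{-\tau,\min(x,\tau)\}$ and $[T]_\tau=([T_1]_\tau,\ldots,[T_K]_\tau)$. The relevant truncation level is determined by the function
\begin{equation}\label{eq:kappa}
\kappa_\nu(t)=\frac{2t\,f_\nu(t)}{\nu\,\Fb(t)},\qquad t>0 .
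\end{equation}

\begin{lemma}\label{lem:kappa}
The function $\kappa_\nu$ increases continuously and strictly from $0$ to $2$. The unique root $\tau_\nu$ of $\kappa_\nu(\tau_\nu)=1$ and its tail probability $u_\nu=\Fb(\tau_\nu)$ satisfy
\[
\nu-2<\frac{\nu^2}{\nu+2}\le\tau_\nu^2<\nu,\qquad u_\nu<2^{-\nu/2}.
\]
\end{lemma}

\begin{theorem}[Positive regression dependence]\label{thm:prds}
Fix $\nu\ge1$ and $\tau>0$.
\begin{enumerate}
\item[(a)] Suppose $\tau\le\tau_\nu$. For all $K$, $\delta$ and $R$, the vector $[T]_\tau$ is positively regression dependent on every coordinate $k$ such that $\delta_k=0$ and $r_{kl}\ge0$ for all $l$.
\item[(b)] Suppose $\tau>\tau_\nu$. There exist $K$, a vector $\delta\ge0$, a positive definite $R$ with positive entries, and a coordinate $k$ with $\delta_k=0$, such that $[T]_\tau$ is not positively regression dependent on coordinate $k$.
\end{enumerate}
\end{theorem}

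The proofs are in Appendices A to C. Part (b) implies that the untruncated vector $T$ is not PRDS in general, for any $\nu$, because truncation preserves that property. Thus the theorem of \citet{BY} cannot be applied to $T$ directly. Part (a) shows that the failure is confined to the extreme tails. When the null effects are zero, any guarantee proved under PRDS carries over to a procedure that depends on the data only through $[T]_{\tau_\nu}$.

The explanation is geometric. The statistic $T_k$ is determined by the angle between $Y_k$ and $e_0$, and its rejection regions are circular cones. Increasing $T_k$ rotates $Y_k$ toward $e_0$, and each positively correlated $Y_l$ is displaced in the same direction. While $|T_k|\le\sqrt\nu$, this displacement is within $45$ degrees of $e_0$ and cannot decrease any $[T_l]_{\sqrt\nu}$. For larger $T_k$, the displacement is mostly sideways and the comparison fails. We therefore compare the whole cone $\{T_k\ge\tau\}$ with its boundary, using a coupling that changes the length of $Y_k$ as well as its direction. The quantity $\kappa_\nu(\tau)$ is the volume ratio in this comparison.

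\subsection{Error control for claims on individual endpoints}

Let $\alpha_j=j\alpha/K$. The BH procedure rejects the hypotheses with the $N=\max\{j:p_{(j)}\le\alpha_j\}$ smallest $p$-values, where $\max\emptyset=0$. Its FDR is the expectation of the number of true hypotheses rejected divided by $\max(N,1)$. The Simes test rejects the intersection of the hypotheses when $N\ge1$, and Hommel's procedure is the closed test based on the Simes test. Hochberg's procedure replaces $\alpha_j$ in the definition of $N$ by $\alpha/(K-j+1)$. Let $K_0$ be the number of true hypotheses, write $\log_+x=\max(\log x,0)$, and define
\begin{equation}\label{eq:eps}
\varepsilon(\nu,K,\alpha)=\frac1{\sqrt{\pi(\nu+1)}}\int_{\alpha/K}^{\alpha}\log_+\kappa_\nu(t_u)\,\frac{du}{u}.
\end{equation}

\begin{theorem}[False discovery rate]\label{thm:fdr}
Let $0<\alpha<1/2$, and suppose that $r_{kl}\ge0$ for every true $H_k$ and every $l$. For all $\nu$, $K$ and treatment effects, the BH procedure satisfies
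\begin{equation}\label{eq:fdr}
\mathrm{FDR}\le\frac{K_0\alpha}{K}\{1+\varepsilon(\nu,K,\alpha)\}\le\frac{K_0\alpha}{K}\left(1+\frac{0.4\log K}{\sqrt{\nu+1}}\right).
\end{equation}
If $\alpha/K\ge u_\nu$, then $\varepsilon(\nu,K,\alpha)=0$ and $\mathrm{FDR}\le K_0\alpha/K$. In particular, this holds if
\begin{equation}\label{eq:rule}
t_{\alpha/K}^2\le\nu-2\qquad\text{or}\qquad \nu\ge2\log_2(K/\alpha).
\end{equation}
\end{theorem}

\begin{corollary}[Familywise error rate]\label{cor:fwer}
Let $0<\alpha<1/2$, and suppose that $r_{kl}\ge0$ whenever $H_k$ and $H_l$ are both true. The type I error rate of the Simes test and the familywise error rates of the Hochberg and Hommel procedures are at most $\alpha\{1+\varepsilon(\nu,K,\alpha)\}$. They are at most $\alpha$ if $\alpha/K\ge u_\nu$, and hence under either condition in \eqref{eq:rule}.
\end{corollary}

The proofs are in Appendix~D. We make four remarks. First, the conditions in \eqref{eq:rule} involve no unknown parameter and can be checked at the design stage. When they fail, running a procedure at the level $\alpha/(1+0.4\log K/\sqrt{\nu+1})$ restores control. By comparison, the correction of \citet{BY} for arbitrary dependence divides $\alpha$ by $\sum_{j\le K}1/j$.

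Second, Hochberg's procedure rejects all $K$ hypotheses exactly when $\max_kp_k\le\alpha$, which is the rejection region of the intersection-union test. It is therefore a fallback test for co-primary endpoints in the sense of \citet{Ristl}. Under Corollary~\ref{cor:fwer}, a trial can make claims on individual endpoints when the joint claim fails, at no cost in power for the joint claim.

Third, $-T$ has the form \eqref{eq:canon} with the same $R$. Applying Hochberg's procedure at level $\alpha/2$ in each direction therefore bounds the probability of any false directional claim by $\alpha$, provided that $R$ is entrywise nonnegative and $\alpha/(2K)\ge u_\nu$.

Fourth, Theorem~\ref{thm:fdr} and Corollary~\ref{cor:fwer} also hold for the Wald tests from separate random-intercept models, fitted by restricted maximum likelihood (REML) with nonnegative variance components and referred to $\nu$ degrees of freedom (Appendix~D).

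\subsection{Power for simultaneously testing all endpoints}

The exact power of the intersection-union test is $\PP(T_k>t_\alpha\text{ for all }k)$. The correlations affect it through both the numerators and the denominators of the $T_k$.

\begin{theorem}[Intersection-union test]\label{thm:power}
Fix $\nu\ge1$.
\begin{enumerate}
\item[(a)] Let $c_1,\ldots,c_K$ satisfy $|c_kc_l|\le\nu$ for $k\ne l$. For every $\delta\in\RR^K$ and all correlation matrices with $R\le R'$ entrywise,
\[
\PP_{\delta,R}(T_k>c_k\text{ for all }k)\le\PP_{\delta,R'}(T_k>c_k\text{ for all }k).
\]
\item[(b)] Let $c>\sqrt\nu$ and $K=3$. There exist positive $\delta_1,\delta_2,\delta_3$ and a positive definite $R$ with positive entries at which $\PP_{\delta,R}(T_k>c\text{ for all }k)$ is strictly decreasing in $r_{12}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:icc}
Suppose $t_\alpha^2\le\nu$. With the other design parameters fixed, the exact power of the intersection-union test is nondecreasing in each $\rho_1^{kl}$ and each $\rho_2^{kl}$. If the between-endpoint ICCs and the treatment effects are nonnegative, it is also nonincreasing in each $\rho_0^k$, and it is at least the product of the $K$ marginal powers.
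\end{corollary}

The proofs are in Appendix~E. Corollary~\ref{cor:icc} is the finite-sample counterpart, for the cluster-level $t$-tests, of Theorem~3 of \citet{Yang}. It shows that an exact power calculation based on lower bounds for the between-endpoint ICCs is conservative. Its condition does not depend on $K$. Without covariates, it holds for $n\ge7$ at $\alpha=0.05$ and for $n\ge8$ at $\alpha=0.025$. By Theorem~\ref{thm:power}(b), these numbers cannot be reduced.

\section{Numerical Illustration}

The first condition in \eqref{eq:rule} is equivalent to $K\le\alpha/\Fb(\sqrt{\nu-2})$. Table~\ref{tb:rule} evaluates this bound for a parallel CRT without covariates. Fourteen clusters suffice for six endpoints at the one-sided level $0.025$. This covers every combination of $n$ and $K$ in the simulations of \citet{Yang}, where $n\ge14$ and $K\le3$. Each additional pair of clusters roughly doubles the number of endpoints that is covered.

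\begin{table}[htbp]
\centering
\caption{Numbers of endpoints $K$ for which \eqref{eq:rule} guarantees error control under every nonnegative correlation matrix, with $n$ clusters and $\nu=n-2$. Values of $K$ are rounded down.}\label{tb:rule}
\medskip
\begin{tabular}{rlrr}
\toprule
$n$ & $\Fb(\sqrt{\nu-2})$ & $K$ at $\alpha=0.05$ & $K$ at $\alpha=0.025$\\
\midrule
10 & $2.00\times10^{-2}$ & 2 & 1\\
12 & $8.95\times10^{-3}$ & 5 & 2\\
14 & $4.09\times10^{-3}$ & 12 & 6\\
16 & $1.90\times10^{-3}$ & 26 & 13\\
20 & $4.20\times10^{-4}$ & 119 & 59\\
30 & $1.06\times10^{-5}$ & 4,700 & 2,300\\
40 & $2.85\times10^{-7}$ & 170,000 & 87,000\\
\bottomrule
\end{tabular}
\end{table}

The bound \eqref{eq:eps} remains useful outside this range. For example, take $n=8$, $K=3$ and $\alpha=0.05$. Then $t_{\alpha/3}<2.75$, and inequality \eqref{eq:kapbound} in Appendix~A gives $\kappa_6(2.75)<1.23$. Hence $\varepsilon\le\log(1.23)\log(3)/\sqrt{7\pi}<0.05$, and the error rates of all four procedures are at most $0.0525$.

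\section{Application to the Kerala Diabetes Prevention Program Trial}

\citet{Yang} used the Kerala Diabetes Prevention Program to plan a CRT with changes in systolic and diastolic blood pressure as co-primary endpoints. They estimated
\[
\Sigma_\phi=\begin{pmatrix}8.3&9.1\\9.1&11.2\end{pmatrix},\qquad
\Sigma_e=\begin{pmatrix}170.0&94.2\\94.2&84.8\end{pmatrix},
\]
and obtained $n=50$ clusters for effects of $0.3$ standard deviations at $\alpha=0.05$. Consider this design with 25 clusters per arm and $m=17$ subjects in every cluster. Then $\nu=48$, $r_{12}\approx0.85$ and $(\delta_1,\delta_2)\approx(3.31,2.58)$. The marginal powers are approximately $0.95$ and $0.82$. By Corollary~\ref{cor:icc}, the joint power is at least their product, approximately $0.77$, for all nonnegative values of the between-endpoint ICCs. By Corollary~\ref{cor:fwer}, the protocol can also allow a claim on a single endpoint when its $p$-value is at most $0.025$, with familywise error rate at most $0.05$. Since $0.05\times2^{24}>800{,}000$, Hochberg's procedure remains valid for any realistic number of further nonnegatively correlated normal endpoints.

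\section{Discussion}

We have shown that two basic properties of correlated normal statistics, positive regression dependence and Slepian's inequality, hold exactly for separately studentized statistics up to explicit thresholds, and fail beyond them. Both thresholds are close to $\sqrt\nu$. Since the corresponding tail probability decreases exponentially in $\nu$, the usual one-sided procedures are valid under nonnegative correlation at modest sample sizes, with no knowledge of the covariance matrix.

Several limitations remain. The threshold $\tau_\nu$ is necessary and sufficient for regression dependence, but we have proved only its sufficiency for error control. A particular procedure involves only particular increasing events, and may be valid with fewer clusters. Our results also assume normal outcomes and equal cluster sizes. With unequal sizes and unknown ICCs, even the marginal $t$-tests are approximate. Finally, Theorem~\ref{thm:fdr} concerns one-sided $p$-values. For two-sided $p$-values, the BH procedure can exceed its level even with known variances \citep{Dobriban}.

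\section*{Appendix A. Canonical form and proof of Lemma~\ref{lem:kappa}}

The estimator $\widehat\beta_k$ is the inner product of the $n$ cluster means of endpoint $k$ with a fixed vector in the column space of $X$. Normalize this vector, and append an orthonormal basis of the orthogonal complement of the column space. The inner products of the cluster means with these $\nu+1$ orthonormal vectors, divided by $\Sigma_{kk}^{1/2}$, form the vector $Y_k$ in \eqref{eq:canon}.

Throughout the appendices, $d=\nu+1$ and $G$ is standard normal in $\RR^d$. We use the classical polar representation of Student's statistic \citep[see, e.g.,][]{Efron},
\[
G=L(\cos\Theta,\ U\sin\Theta).
\]
Here $L$, $\Theta$ and $U$ are independent, $L^2\sim\chi^2_d$, $U$ is uniform on the unit sphere of $\RR^\nu$, and $\Theta$ has density proportional to $\sin^{\nu-1}\vartheta$ on $(0,\pi)$. The $t$-statistic of $G$ is $\sqrt\nu\cot\Theta$. Put $I(\theta)=\int_0^\theta\sin^{\nu-1}\vartheta\,d\vartheta$. For $t=\sqrt\nu\cot\theta>0$, we have $\Fb(t)=I(\theta)/I(\pi)$ and $f_\nu(t)=\sin^{\nu+1}\theta/\{\sqrt\nu\,I(\pi)\}$. Therefore
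\begin{equation}\label{eq:kaptheta}
\kappa_\nu(t)=\frac{2\cos\theta\,\sin^\nu\theta}{\nu I(\theta)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Let $V$ have density $\nu v^{\nu-1}$ on $(0,1)$. For $\theta\le\pi/2$, the substitution $\sin\vartheta=v\sin\theta$ gives
\begin{equation}\label{eq:I}
\nu I(\theta)=\sin^\nu\theta\;\EE\big[(1-V^2\sin^2\theta)^{-1/2}\big].
\end{equation}
Hence $2/\kappa_\nu(t)=\EE[\{\cos^2\theta\,(1-V^2\sin^2\theta)\}^{-1/2}]$. This increases continuously and strictly from $1$ to $\infty$ on $0<\theta<\pi/2$, which proves the first assertion. At $\theta=\pi/4$ the integrand is less than $2$, so $\kappa_\nu(\sqrt\nu)>1$.

By the inequality of arithmetic and geometric means,
\[
\{\cos^2\theta\,(1-V^2\sin^2\theta)\}^{1/2}\le1-\tfrac12(1+V^2)\sin^2\theta .
\]
Since $\EE V^2=\nu/(\nu+2)$ and $\sin^2\theta=\nu/(\nu+t^2)$, Jensen's inequality yields
\begin{equation}\label{eq:kapbound}
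\kappa_\nu(t)\le2-\frac{2(\nu+1)}{\nu+2}\cdot\frac{\nu}{\nu+t^2}.
\end{equation}
The right side equals $1$ at $t^2=\nu^2/(\nu+2)$, which gives the lower bound on $\tau_\nu$. Finally, \eqref{eq:I} implies $I(\theta)\le\sin^\nu\theta\,I(\pi/2)$, that is, $\Fb(t)\le\frac12\sin^\nu\theta$. Evaluating this at $t^2=\nu^2/(\nu+2)$,
\[
u_\nu\le\frac12\left(\frac{\nu+2}{2\nu+2}\right)^{\nu/2}<\frac{\sqrt e}{2}\,2^{-\nu/2}<2^{-\nu/2}.\qedhere
\]
\end{proof}

\section*{Appendix B. Comparisons on circular cones}

For $t\in\RR$, let $C(t)=\{(z,w)\in\RR\times\RR^\nu:\sqrt\nu z\ge t|w|\}$. Define $T(z,w)=\sqrt\nu z/|w|$, with $T(z,0)=+\infty$ for $z\ge0$ and $T(z,0)=-\infty$ for $z<0$. Then $C(t)=\{y:T(y)\ge t\}$.

For $\tau>0$, call a Borel function $h:\RR^d\to[0,1]$ \emph{$\tau$-monotone} if $h(y+v)\ge h(y)$ for all $y\in\RR^d$ and $v\in C(\tau)$. For $t=\sqrt\nu\cot\theta\in\RR$, define
\[
A_h(t)=\EE\,h\{L(\cos\theta,U\sin\theta)\},\qquad \Ab_h(t)=\EE\{h(G)\mid T(G)\ge t\}.
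\]
Thus $A_h(t)$ is a version of $\EE\{h(G)\mid T(G)=t\}$. The first lemma is a vector form of the regression argument that \citet{BY} used for normal statistics.

\begin{lemma}\label{lem:reg}
Suppose $r_{kl}\ge0$ for all $l$, and let $B$ be an increasing Borel set. For every $\tau>0$, the function $h(y)=\PP([T]_\tau\in B\mid G_k=y)$ has a $\tau$-monotone version.
\end{lemma}

\begin{proof}
If $v=(z',w')\in C(\tau)$ and $|t|\le\tau$, then
\[
\sqrt\nu(z+z')-t|w+w'|\ge\sqrt\nu z-t|w|+\sqrt\nu z'-\tau|w'|\ge\sqrt\nu z-t|w|.
\]
Hence $C(t)+v\subset C(t)$ for $|t|\le\tau$, and so $[T(y+v)]_\tau\ge[T(y)]_\tau$. The residuals $E_l=G_l-r_{kl}G_k$ are jointly independent of $G_k$. We may therefore take
\[
h(y)=\PP\big\{\big([T(\delta_le_0+r_{kl}y+E_l)]_\tau\big)_{l\le K}\in B\big\}.
\]
Replacing $y$ by $y+v$ adds $r_{kl}v\in C(\tau)$ to the $l$th argument, which cannot decrease any coordinate.
\end{proof}

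\begin{lemma}\label{lem:ray}
If $\tau\le\sqrt\nu$ and $h$ is $\tau$-monotone, then $A_h$ is nondecreasing on $[-\tau,\tau]$.
\end{lemma}

\begin{proof}
The corresponding angles lie in $[\pi/4,3\pi/4]$. For two such angles $\theta'<\theta$ with midpoint $\bar\theta$,
\[
(\cos\theta',U\sin\theta')-(\cos\theta,U\sin\theta)=2\sin\frac{\theta-\theta'}2\,(\sin\bar\theta,\,-U\cos\bar\theta).
\]
Since $\sin\bar\theta\ge|\cos\bar\theta|$, this vector lies in $C(\sqrt\nu)\subset C(\tau)$. Multiply by $L$, apply the monotonicity of $h$, and take expectations.
\end{proof}

The next lemma compares a cone with its boundary. It is the main step in Theorems~\ref{thm:prds} and~\ref{thm:fdr}.

\begin{lemma}\label{lem:cone}
If $t>0$ and $h$ is $t$-monotone, then
\[
A_h(t)-\Ab_h(t)\le\frac{\log_+\kappa_\nu(t)}{\sqrt{\pi d}}.
\]
In particular, $A_h(t)\le\Ab_h(t)$ when $t\le\tau_\nu$.
\end{lemma}

\begin{proof}
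Write $t=\sqrt\nu\cot\theta$ with $0<\theta<\pi/2$, and $\kappa=\kappa_\nu(t)$. We condition throughout on $\Theta\le\theta$. This preserves the independence of $L$, $\Theta$ and $U$, and the laws of $L$ and $U$. The addition formulas give
\[
(\cos\Theta,U\sin\Theta)=M\,(\cos\theta,U\sin\theta)+\frac{\sin(\theta-\Theta)}{\sin2\theta}\,(\cos\theta,-U\sin\theta),
\qquad M=\frac{\sin(\theta+\Theta)}{\sin2\theta}.
\]
The second summand lies in $C(t)$. Put $g(x)=\EE\,h\{x(\cos\theta,U\sin\theta)\}$ for $x\ge0$. Then
\begin{equation}\label{eq:g}
\Ab_h(t)\ge\EE g(LM),\qquad A_h(t)=\EE g(L).
\end{equation}
The function $g$ takes values in $[0,1]$, and it is nondecreasing because $(\cos\theta,U\sin\theta)\in C(t)$.

The derivative of $\sin\vartheta/\sin(\theta+\vartheta)$ with respect to $\vartheta$ is $\sin\theta/\sin^2(\theta+\vartheta)$. Together with \eqref{eq:kaptheta}, this gives
\begin{equation}\label{eq:moment}
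\EE M^{-d}=\frac{\sin^d2\theta}{I(\theta)}\int_0^\theta\frac{\sin^{\nu-1}\vartheta}{\sin^{\nu+1}(\theta+\vartheta)}\,d\vartheta
=\frac{\sin^d2\theta}{I(\theta)}\cdot\frac1{\nu\sin\theta}\left(\frac{\sin\theta}{\sin2\theta}\right)^{\nu}=\kappa .
\end{equation}
The distribution function $\Psi(s)=\PP(L^d\le s)$ has density proportional to $\exp(-s^{2/d}/2)$, and so is concave on $[0,\infty)$. By Jensen's inequality and \eqref{eq:moment},
\[
\PP(LM\le x)=\EE\Psi(x^dM^{-d})\le\Psi(\kappa x^d)=\PP(\kappa^{-1/d}L\le x),\qquad x>0 .
\]
Consequently, $\EE g(LM)\ge\EE g(\kappa^{-1/d}L)$. If $\kappa\le1$, the lemma now follows from \eqref{eq:g}.

If $\kappa>1$, write $g$ as a mixture of indicators of half-lines to obtain
\[
\EE g(L)-\EE g(\kappa^{-1/d}L)\le\sup_{x>0}\PP(x<L\le\kappa^{1/d}x).
\]
The maximum of the density of $\log L$ is $2(d/2)^{d/2}e^{-d/2}/\Gamma(d/2)$. This is at most $\sqrt{d/\pi}$, by Stirling's bound $\Gamma(x)\ge\sqrt{2\pi/x}\,(x/e)^x$. The supremum is therefore at most $\sqrt{d/\pi}\,(\log\kappa)/d$.
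\end{proof}

\section*{Appendix C. Proof of Theorem~\ref{thm:prds}}

\begin{proof}[Proof of (a)]
Let $h$ be as in Lemma~\ref{lem:reg}. Since $\delta_k=0$, we have $T_k=T(G_k)$. A version of $\PP([T]_\tau\in B\mid[T_k]_\tau=x)$ therefore equals $A_h(x)$ for $|x|<\tau$, equals $\Ab_h(\tau)$ for $x=\tau$, and equals $\EE\{h(G)\mid T(G)\le-\tau\}$ for $x=-\tau$.

As $\tau\le\tau_\nu<\sqrt\nu$, Lemma~\ref{lem:ray} shows that $A_h$ is nondecreasing on $[-\tau,\tau]$. Lemma~\ref{lem:cone} gives $A_h(\tau)\le\Ab_h(\tau)$. The function $y\mapsto1-h(-y)$ is also $\tau$-monotone, and Lemma~\ref{lem:cone} applied to it gives $\EE\{h(G)\mid T(G)\le-\tau\}\le A_h(-\tau)$. The version is thus nondecreasing on $[-\tau,\tau]$.
\end{proof}

\begin{proof}[Proof of (b)]
Write $a=\tau/\sqrt\nu=\cot\theta$. We first find a function that violates the conclusion $A_h(\tau)\le\Ab_h(\tau)$, and then approximate it using finitely many endpoints.

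\emph{Step 1.} For $x>0$, let $h_x(z,w)=\one\{z+a|w|>x\}$. At the point $L(\cos\vartheta,U\sin\vartheta)$, we have $z+a|w|=L\sin(\theta+\vartheta)/\sin\theta$. Put $\xi=x\sin\theta/\sin2\theta$. In the notation of the proof of Lemma~\ref{lem:cone},
\[
\frac{1-\Ab_{h_x}(\tau)}{1-A_{h_x}(\tau)}=\frac{\EE\Psi(\xi^dM^{-d})}{\Psi(\xi^d)}\longrightarrow\EE M^{-d}=\kappa_\nu(\tau)>1\qquad(x\downarrow0).
\]
The limit holds because $0<\Psi'(0)<\infty$ and $M$ is bounded away from zero. Fix $x$ with $A_{h_x}(\tau)>\Ab_{h_x}(\tau)$. Since $A_{h_x}$ is continuous at $\tau$, there is an open interval $J\subset(0,\tau)$ such that the functional
\[
\Delta(h)=\EE\{h(G)\mid T(G)\in J\}-\EE\{h(G)\mid T(G)\ge\tau\}
\]
satisfies $\Delta(h_x)>0$. This functional is linear, vanishes on constants, and is continuous under bounded almost everywhere convergence.

\emph{Step 2.} Let $U_1,U_2,\ldots$ be independent copies of $U$. For $\ell>x/a$ and an integer $b\ge1$, put
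\[
h_{\ell,b}(z,w)=\PP\{z+a\ell-x\ge a|w+\ell U_j|\text{ for some }j\le b\}.
\]
As $b\to\infty$, $\min_{j\le b}|w+\ell U_j|\to\big|\ell-|w|\big|$ almost surely. Hence $h_{\ell,b}$ converges almost everywhere to $\one\{z+a\ell-x>a|\ell-|w||\}$, which equals $h_x(z,w)$ when $|w|\le\ell$. Choosing first $\ell$ and then $b$ large enough, we obtain $\Delta(h_{\ell,b})>0$.

\emph{Step 3.} Let $G,E_1,\ldots,E_b$ be independent standard normal vectors in $\RR^d$. Define $K=3b+1$ endpoints by
\[
Y_0=G,\qquad Y_j=\frac{G+E_j+(a\ell-x)e_0}{\sqrt2},\qquad Y_j'=E_j,\qquad Y_j''=E_j+\frac{a\ell}2e_0\qquad(1\le j\le b).
\]
These have the form \eqref{eq:canon} with nonnegative effects and correlations. Denote their statistics by $T_0$, $T_j$, $T_j'$ and $T_j''$. For $0<\eta<\tau/2$, define the following events, where $j$ ranges over $1,\ldots,b$:
\begin{gather*}
\mathcal D=\{T_j\ge\tau\text{ for some }j\},\qquad
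\mathcal E_1=\{T_j'\ge0\text{ and }T_j''\ge\tau/2\text{ for all }j\},\\
\mathcal E_2=\mathcal E_1\cap\{T_j'>\eta\text{ or }T_j''>\tau/2+\eta\text{ for some }j\}.
\end{gather*}
The event $\mathcal B=\mathcal E_2\cup(\mathcal E_1\cap\mathcal D)$ is increasing in the truncated statistics.

Write $E_j=(\zeta_j,\lambda_jU_j)$ with $\lambda_j>0$ and $|U_j|=1$. Then $T_j'=\sqrt\nu\zeta_j/\lambda_j$ and $T_j''-T_j'=\tau\ell/(2\lambda_j)$. The events $\mathcal E_1$ and $\mathcal E_2$ depend only on the pairs $(\zeta_j,\lambda_j)$, so they are independent of $(G,U_1,\ldots,U_b)$. The event $\mathcal E_1\setminus\mathcal E_2$ has positive probability, and it confines each $(\zeta_j,\lambda_j)$ to a set that shrinks to the point $(0,\ell)$ as $\eta\downarrow0$. We have
\[
\PP(\mathcal B\mid G=y)=\PP(\mathcal E_2)+\PP(\mathcal E_1\setminus\mathcal E_2)\,h^\eta(y),\qquad
h^\eta(y)=\PP(\mathcal D\mid\mathcal E_1\setminus\mathcal E_2,\ G=y).
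\]
Given $G=(z,w)$, the event $T_j\ge\tau$ is $z+\zeta_j+a\ell-x\ge a|w+\lambda_jU_j|$. Therefore $h^\eta(z,w)\to h_{\ell,b}(z,w)$ as $\eta\downarrow0$ whenever $\PP(z+a\ell-x=a|w+\ell U_1|)=0$. By Fubini's theorem, this holds for almost every $(z,w)$. Hence $\Delta(h^\eta)>0$ for small $\eta$, which means
\[
\PP(\mathcal B\mid T_0\in J)>\PP(\mathcal B\mid T_0\ge\tau).
\]
This contradicts positive regression dependence on $[T_0]_\tau$.

Finally, each statistic has a continuous distribution, so both probabilities are continuous in $R$. The strict inequality therefore persists when $R$ is replaced by $(1-\gamma)R+\gamma R_0$, where $R_0$ has all off-diagonal entries $1/2$ and $\gamma>0$ is small. This matrix is positive definite with positive entries.
\end{proof}

\section*{Appendix D. Proofs of Theorem~\ref{thm:fdr} and Corollary~\ref{cor:fwer}}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
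We combine Lemma~\ref{lem:cone} with the leave-one-out decomposition of \citet{BY} and \citet{Sarkar02}. Fix a true $H_k$, and let $N_k\ge1$ be the number of rejections when $p_k$ is replaced by zero. Then $N_k\ge N$. If $p_k\le\alpha_{N_k}$, then $N=N_k$ and $H_k$ is rejected. Conversely, rejection of $H_k$ implies $p_k\le\alpha_N\le\alpha_{N_k}$. The contribution of $H_k$ to the FDR is thus $\EE[\one\{p_k\le\alpha_{N_k}\}/N_k]$.

Since $\delta_k\le0$, the uniform variable $p_k^0=\Fb\{T(G_k)\}$ satisfies $p_k^0\le p_k$. Put $Q_j(u)=\PP(N_k\ge j\mid p_k^0\le u)$, so that $Q_1=1$ and $Q_{K+1}=0$. The contribution of $H_k$ is at most
\begin{align}
\sum_{j=1}^K\frac{\PP(N_k=j,\ p_k^0\le\alpha_j)}{j}
&=\frac\alpha K\sum_{j=1}^K\{Q_j(\alpha_j)-Q_{j+1}(\alpha_j)\}\notag\\
&=\frac\alpha K\Big[1+\sum_{j=2}^{K}\{Q_j(\alpha_j)-Q_j(\alpha_{j-1})\}\Big].\label{eq:tele}
\end{align}

Fix $j\ge2$. The event $N_k\ge j$ states that, for some $i\ge j$, at least $i-1$ of the statistics $T_l$ with $l\ne k$ are at least $t_{\alpha_i}$. Since $0<t_{\alpha_i}\le t_{\alpha_j}$, this is an increasing event in $[T]_{t_{\alpha_j}}$. By Lemma~\ref{lem:reg}, we can take $h(y)=\PP(N_k\ge j\mid G_k=y)$ to be $t_{\alpha_j}$-monotone. For $u\le\alpha_j$ we have $C(t_u)\subset C(t_{\alpha_j})$, so $h$ is also $t_u$-monotone.

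Now $Q_j(u)=\Ab_h(t_u)=u^{-1}\int_0^uA_h(t_s)\,ds$. This function is absolutely continuous on $[\alpha_{j-1},\alpha_j]$. By Lemma~\ref{lem:cone}, for almost every $u$ in this interval,
\[
Q_j'(u)=\frac{A_h(t_u)-\Ab_h(t_u)}{u}\le\frac{\log_+\kappa_\nu(t_u)}{u\sqrt{\pi d}} .
\]
Integrating and summing over $j$ bounds \eqref{eq:tele} by $(\alpha/K)\{1+\varepsilon(\nu,K,\alpha)\}$. Summing over the true hypotheses gives the first inequality in \eqref{eq:fdr}. The second follows from $\kappa_\nu<2$ and $(\log2)/\sqrt\pi<0.4$. The integrand in \eqref{eq:eps} vanishes for $u\ge u_\nu$. By Lemma~\ref{lem:kappa}, either condition in \eqref{eq:rule} implies $\alpha/K\ge u_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fwer}]
Assume $K_0\ge1$, and apply Theorem~\ref{thm:fdr} to the $K_0$ true hypotheses alone. The FDR is then the probability that the Simes test rejects their intersection. This is at most $\alpha\{1+\varepsilon(\nu,K_0,\alpha)\}\le\alpha\{1+\varepsilon(\nu,K,\alpha)\}$.

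A false rejection by Hommel's closed procedure requires this event. For Hochberg's procedure, suppose that it rejects $j$ hypotheses, of which $i\ge1$ are true. Then $K_0-i\le K-j$. The $i$th smallest $p$-value among the true hypotheses is therefore at most $\alpha/(K_0-i+1)\le i\alpha/K_0$, so the same event occurs.
\end{proof}

\noindent\emph{REML tests.} The REML estimate of $m\Sigma_{kk}$ is the larger of the between-cluster mean square and the mean square obtained by pooling the between-cluster and within-cluster residuals. The Wald statistic is thus obtained from \eqref{eq:canon} by replacing $|W_k|$ with
\[
\max\Big[\,|W_k|,\ \{\lambda(|W_k|^2+V_k)\}^{1/2}\Big],\qquad\lambda=\frac{\nu}{\nu+n(m-1)},
\]
where the scaled within-cluster sums of squares $V_1,\ldots,V_K$ are jointly independent of $Y_1,\ldots,Y_K$. This denominator is $1$-Lipschitz in $W_k$, so the proof of Lemma~\ref{lem:reg} applies conditionally on $V_1,\ldots,V_K$. It is also at least $|W_k|$, so $p_k\le u<1/2$ still implies $p_k^0\le u$ for a true $H_k$. These are the only properties of the statistics used in the two proofs above.

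\section*{Appendix E. Proofs of Theorem~\ref{thm:power} and Corollary~\ref{cor:icc}}

\begin{proof}[Proof of Theorem~\ref{thm:power}(a)]
We use the Gaussian interpolation method of \citet{Plackett} and \citet{Slepian}. Put $a_k=c_k/\sqrt\nu$, and let $\Phi$ be the standard normal distribution function. For $\eta>0$, define
\[
\psi(x)=\Phi(x/\eta),\qquad S_k=(|W_k|^2+\eta^2)^{1/2},\qquad D_k=Z_k-a_kS_k,\qquad F=\prod_{k=1}^K\psi(D_k).
\]
As a function of $(Y_1,\ldots,Y_K)$, $F$ is smooth with bounded first and second derivatives. Let $\EE_s$ denote expectation under $(1-s)R+sR'$. Gaussian integration by parts gives
\begin{align}
\frac{d}{ds}\EE_sF&=\sum_{k<l}(r'_{kl}-r_{kl})\,\EE_s\sum_{i=1}^d\frac{\partial^2F}{\partial Y_{ki}\,\partial Y_{li}}\notag\\
&=\sum_{k<l}(r'_{kl}-r_{kl})\,\EE_s\bigg[\Big(1+a_ka_l\frac{W_k^TW_l}{S_kS_l}\Big)\psi'(D_k)\psi'(D_l)\prod_{j\ne k,l}\psi(D_j)\bigg].\label{eq:interp}
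\end{align}
Every term is nonnegative, because $|a_ka_l|\le1$ and $|W_k^TW_l|\le S_kS_l$. Hence $\EE_0F\le\EE_1F$. As $\eta\downarrow0$, $F$ converges almost surely to $\one\{T_k>c_k\text{ for all }k\}$, and bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}(b)]
Put $a=c/\sqrt\nu>1$. Take $\delta_1=\delta_2=\mu>1$, $\delta_3=2^{-1/2}$, $r_{13}=r_{23}=2^{-1/2}$ and $r_{12}=s\in(0,1/2)$. This matrix is positive definite, with determinant $s(1-s)$. Let $\Pi(s)$ be the probability that all three statistics exceed $c$. Given $(G_1,G_2)$,
\begin{equation}\label{eq:G3}
G_3\sim\mathcal N\Big(\frac{G_1+G_2}{\sqrt2(1+s)},\ \frac{s}{1+s}I_d\Big).
\end{equation}
Let $\varphi_s$ be the standard bivariate normal density with correlation $s$. Put $\widehat r=W_1^TW_2/(|W_1||W_2|)$, and let $q_s(w_1,w_2)$ be the probability that $T_3>c$ given $Y_k=(a|w_k|,w_k)$ for $k=1,2$.

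We first compute $\Pi'(s)$. In \eqref{eq:interp}, condition on $(W_1,W_2)$ and let $\eta\downarrow0$. The factor $\psi'(D_1)\psi'(D_2)$ is an approximate identity in $(Z_1,Z_2)$ that concentrates at $(a|W_1|,a|W_2|)$. By \eqref{eq:G3}, the conditional law of $Z_3$ given $(Y_1,Y_2,W_3)$ is normal with a fixed positive variance. Hence $\EE\{\psi(D_3)\mid Y_1,Y_2\}$ converges uniformly to the continuous function $\PP(T_3>c\mid Y_1,Y_2)$. The density $\varphi_s$ is bounded uniformly in $s$. Integrating \eqref{eq:interp} over intervals of $s$ and using bounded convergence, we obtain
\[
\Pi'(s)=\EE\big[(1+a^2\widehat r\,)\,\varphi_s(a|W_1|-\mu,\ a|W_2|-\mu)\,q_s(W_1,W_2)\big],
\]
where the expectation is under $r_{12}=s$.

As $s\downarrow0$, \eqref{eq:G3} shows that $q_s$ converges almost everywhere to the indicator of
\[
\mathcal A=\{a(|w_1|+|w_2|-|w_1+w_2|)>2\mu-1\}.
\]
Here we use the fact that a nonzero level set of a positively homogeneous function has Lebesgue measure zero. By dominated convergence, $\Pi'(s)$ tends to
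\[
\Lambda=\EE\big[(1+a^2\widehat r\,)\,\varphi_0(a|W_1|-\mu,\ a|W_2|-\mu)\,\one_{\mathcal A}(W_1,W_2)\big],
\]
with $W_1$ and $W_2$ independent and standard normal. It suffices to show that $\Lambda<0$ for large $\mu$.

Let $\chi=\{(1-a^{-2})/2\}^{1/2}\in(0,1)$. Where the integrand is positive, $\widehat r>-a^{-2}$, and so
\[
|W_1+W_2|^2\ge\tfrac12(1+\widehat r\,)(|W_1|+|W_2|)^2\ge\chi^2(|W_1|+|W_2|)^2.
\]
On $\mathcal A$, this forces $|W_1|+|W_2|>(2\mu-1)/\{a(1-\chi)\}$. The variable $|W_1|^2+|W_2|^2$ is at least $(|W_1|+|W_2|)^2/2$ and has a chi-square distribution with $2\nu$ degrees of freedom. Since the integrand is bounded, its positive part has expectation at most
\[
\exp\Big\{-\frac{\mu^2}{a^2(1-\chi)^2}+O(\mu)\Big\}.
\]

For the negative part, fix a unit vector $\omega\in\RR^\nu$ and consider the event
\[
|W_1-(\mu/a+2)\omega|\le1,\qquad|W_2+(\mu/a+2)\omega|\le1 .
\]
On this event, $|W_1|+|W_2|\ge2\mu/a+2$ and $|W_1+W_2|\le2$, so $(W_1,W_2)\in\mathcal A$. Also $a|W_k|-\mu\in[a,3a]$ for $k=1,2$, and $\widehat r\to-1$ uniformly as $\mu\to\infty$. For large $\mu$, the integrand on this event is thus below a negative constant. The event has probability $\exp\{-\mu^2/a^2+O(\mu)\}$, which dominates the preceding bound. Hence $\Lambda<0$ for large $\mu$, and $\Pi'(s)<0$ for all small $s>0$.
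\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:icc}]
By \eqref{eq:R}, increasing $\rho_1^{kl}$ or $\rho_2^{kl}$ cannot decrease $r_{kl}$, and leaves $\delta$ and the other correlations unchanged. Theorem~\ref{thm:power}(a) gives the first assertion. Under the nonnegativity assumptions, increasing $\rho_0^k$ cannot increase $\delta_k$ or any $r_{kl}$. The power is nondecreasing in $\delta_k$ by \eqref{eq:canon}, which gives the second assertion. The third follows by comparing $R$ with the identity matrix, under which the $T_k$ are independent.
\end{proof}

\end{document}
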